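# The sharp Poincaré exponent for semi-linear conformally invariant equations on locally conformally flat manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qing and Raske proved that a closed locally conformally flat $n$-manifold with positive Yamabe constant has a conformal metric of constant $Q$-curvature of order $\alpha\in[2,n)$ if its Poincaré exponent is less than $\frac{n-\alpha}2$. We prove that this threshold is optimal for every $n\ge3$ and every real $\alpha\in(2,n)$. The exponents of the manifolds carrying no such metric, whatever the sign of the constant, are dense in $(\frac{n-\alpha}2,\frac{n-2}2)$. More generally, by attaching small handles to any manifold in this class, one can prescribe existence or nonexistence independently at finitely many orders $\alpha>2$. The handles create a rank-one term in the operator, and for the limiting equation all nonnegative solutions can be determined.

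## 1. Introduction

Let $(M^n,[g])$ be the conformal infinity of a Poincaré metric with scattering operator $S(z)$. By the work of Graham and Zworski [GZ],
$$
P_\alpha[g]=2^\alpha\frac{\Gamma(\alpha/2)}{\Gamma(-\alpha/2)}\,S\Big(\frac{n+\alpha}2\Big)[g]
$$
is a self-adjoint pseudo-differential operator with principal symbol $|\xi|^\alpha$, and
$$
P_\alpha[e^{2\Upsilon}g]=e^{-\frac{n+\alpha}2\Upsilon}P_\alpha[g]\,e^{\frac{n-\alpha}2\Upsilon}.\tag{1.1}
$$
The family contains the conformal Laplacian $P_2$, the Paneitz operator $P_4$, and the operators $P_{2k}$ of [GJMS]. For $\alpha<n$, the $Q$-curvature of order $\alpha$ is $Q_\alpha=\frac2{n-\alpha}P_\alpha1$. The metric $u^{4/(n-\alpha)}g$ has constant $Q_\alpha$ exactly when
$$
P_\alpha u=\lambda\,u^{\frac{n+\alpha}{n-\alpha}},\qquad u>0,\quad\lambda\in\mathbb R.\tag{1.2}
$$
For $\alpha=2$ this is the Yamabe problem, which is always solvable [Sc].

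Suppose that $M$ is closed and locally conformally flat (LCF), with positive Yamabe constant. Then $M=\Omega/\Gamma$ for a Kleinian group $\Gamma$ with Poincaré exponent $\delta(M)<\frac{n-2}2$ [SY], [Na], and the hyperbolic manifold $\mathbb H^{n+1}/\Gamma$ defines $P_\alpha$. Qing and Raske [QR] solved (1.2) under the assumption
$$
\delta(M)<\frac{n-\alpha}2,\tag{1.3}
$$
by deforming the order from $2$ to $\alpha$.

Existence has since been proved without conformal flatness under positivity assumptions. For $\alpha=4$ see Gursky and Malchiodi [GM], Hang and Yang [HY1], and Li [Li]. For $\alpha=2k$ see Mazumdar and Vétois [MV] and Mazumdar and Ndiaye [MN]. Like (1.3), these assumptions all give a positive Green function. The known obstructions, due to Gover [Go] and to Canzani, Gover, Jakobson and Ponge [CGJP], come from the kernel of the operator. These results leave open whether (1.3) can be removed once the sign of $\lambda$ is left free. For $\alpha=4$ this is the LCF, Yamabe-positive case of [HY2, Problem 3.3]. We show that the bound in (1.3) cannot be increased at all.

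**Theorem 1.1.** *Suppose that $n\ge3$ and $2<\alpha<n$. Consider the closed LCF $n$-manifolds with positive Yamabe constant on which (1.2) has no solution for any $\lambda\in\mathbb R$. Their Poincaré exponents form a dense subset of $\big(\frac{n-\alpha}2,\frac{n-2}2\big)$.*

This is a consequence of a more general result, which shows that beyond the threshold the problems of different orders are independent of one another.

**Theorem 1.2.** *Suppose that $M_0^n$, $n\ge3$, is a closed LCF manifold with positive Yamabe constant. Let $\mathcal A_0,\mathcal A_1\subset(2,n)$ be disjoint finite sets, not both empty. Let $\alpha_1$ be the least element of their union, let $d=\max\{\delta(M_0),\frac{n-\alpha_1}2\}$, and let $\eta>0$. Then, for some $N$, the manifold $M=M_0\,\#\,N(S^1\times S^{n-1})$ carries an LCF metric $g$ of positive scalar curvature, with $d\le\delta(M)<d+\eta$, such that*

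1. *for $\alpha\in\mathcal A_0$, the class $[g]$ contains no metric of constant $Q_\alpha$;*
2. *for $\alpha\in\mathcal A_1$, it contains exactly one, up to scaling.*

In particular,

**Theorem 1.3.** *Suppose that $n\ge5$ and $\eta>0$. Some connected sum of copies of $S^1\times S^{n-1}$ carries an LCF metric $g$ of positive scalar curvature, with Poincaré exponent less than $\frac{n-4}2+\eta$, such that $[g]$ contains no metric of constant $Q_{2k}$ for any integer $k$ with $2\le k<\frac n2$.*

We attach $N$ handles of radius comparable to $N^{-1/(n-\alpha)}$, with their two ends distributed independently according to a density $w$. As $N\to\infty$, the operator converges to $u\mapsto P_\alpha u-w\int wu$. Since the positive maximum principle fails for $\alpha>2$, we can choose $w>0$ so that the limiting equation has a prescribed sign-changing solution. A uniqueness argument then excludes nonnegative solutions. The obstruction is nonlinear: all our examples have conformal metrics with $Q_\alpha<0$.

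The creation of a new term by many small holes is classical [CM]. For the Laplacian, many small handles are known to create nonlocal terms [BK], [DGM]. Our treatment of the handles is a version of the method of images, as in [Mi], arranged so that the divergent Poincaré series is never summed.

Section 2 recalls the operators. Section 3 treats the limiting equation and its stability. Section 4 constructs the handles. Section 5 contains the a priori estimates and the proofs of the theorems.

## 2. Conformally covariant operators on Kleinian manifolds

All manifolds are closed and connected. Fix $\alpha\in(2,n)$ and write
$$
P=P_\alpha,\qquad a=\frac{n-\alpha}2,\qquad b=\frac{n+\alpha}2,\qquad p=\frac ba .
$$
Let $M=\Omega/\Gamma$, where $\Omega\subset S^n$ is the domain of discontinuity of $\Gamma$. The exponent $\delta(M)$ is the infimum of those $t>0$ for which $\sum_\gamma|\gamma'|^t$ converges locally uniformly on $\Omega$. The Yamabe constant is positive if and only if $\delta(M)<\frac{n-2}2$, and then $S^n\setminus\Omega$ has measure zero [SY], [Na]. We assume this throughout.

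A density of weight $t$ is represented in each conformal metric by a function, which is multiplied by $e^{-t\Upsilon}$ when the metric is multiplied by $e^{2\Upsilon}$. By (1.1), $P$ maps weight $a$ to weight $b$. The integral pairing of these two weights is conformally invariant. We use round, Euclidean or lifted metrics as convenient.

A density on $M$ lifts to a density on $\Omega$ that is invariant under $\gamma^*u=|\gamma'|^t\,u\circ\gamma$ for all $\gamma\in\Gamma$. If $u$ has weight $a$ and $F$ is a fundamental domain, then in the round metric
$$
\|u\|_{L^1(S^n)}=\int_F|u|\sum_{\gamma\in\Gamma}|\gamma'|^b .\tag{2.1}
$$

Let $P^0$ be the operator of order $\alpha$ on $S^n$, and let $G$ be its inverse. Both commute with Möbius transformations. In stereographic coordinates $P^0=(-\Delta)^{\alpha/2}$, and $G$ has kernel $c_0|x-y|^{-2a}$ with $c_0>0$. This kernel is superharmonic because $2a<n-2$. The operator on $M$ is given by
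$$
Pu=(P^0u)|_\Omega ,\tag{2.2}
$$
see [PP] and [QR, Section 2]. The distribution $P^0u$ on the whole sphere is $\Gamma$-invariant of weight $b$, but it need not be a measure.

**Lemma 2.1.** *Let $K\subset S^n$ be compact, and let $\chi$ be a smooth cutoff with $0\le\chi\le1$ and $\chi=1$ near $K$. For $u\in L^1(S^n)$,*
$$
u=G(\chi P^0u)+H,\qquad \|H\|_{C^1(K)}\le C\|u\|_{L^1(S^n)} .
$$
*If $P^0u$ is a bounded function $f$ near $\operatorname{supp}\chi$, then*
$$
\|u\|_{C^1(K)}\le C\big(\|u\|_{L^1(S^n)}+\|\chi f\|_\infty\big),\qquad
\max_Ku\le C\big(\|u\|_{L^1(S^n)}+\|\chi f_+\|_\infty\big).
$$

*Proof.* Near $K$ we have $H(x)=\int u\,P^0\big((1-\chi)G(x,\cdot)\big)$, and the test function is smooth in both variables. The last two estimates hold because $G$ is positive, and $G$ and $\nabla_xG$ are integrable. ∎

The positive half of Theorem 1.1 is known.

**Theorem 2.2.** *If $\delta(M)\le a$, then (1.2) has a solution with $\lambda\ge0$.*

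*Proof.* For $\delta(M)<a$, a solution with $\lambda=1$ is given by [QR, Theorem 1.2]. For $\delta(M)=a$ we use Nayatani's metric [Na]. A Patterson–Sullivan measure $\mu$ is an invariant distribution of weight $n-a=b$, supported on the limit set. Hence $u=G\mu$ is a smooth positive density on $M$, and $Pu=0$ by (2.2). ∎

## 3. Conformally invariant equations with a rank-one term

For a continuous density $w\ge0$ of weight $b$, possibly zero, consider
$$
Lu=(P-w\otimes w)u=Pu-w\int_Mwu .
$$
Call $u$ *regular* if it is continuous and $Pu\in L^\infty$. Then $u\in W^{\alpha,q}$ for all $1<q<\infty$. For $\omega\in L^\infty$, the operator $L+\omega:W^{\alpha,q}\to L^q$ is Fredholm of index zero. If it is injective, its inverse maps $L^n(M)$ compactly into $C(M)$.

A *solution for $L$* is a regular $u\ge0$, $u\not\equiv0$, such that
$$
Lu+u^p=0 .
$$
We call $L$ *negative* if there is a regular $\phi>0$ with $L\phi\le-c$ for some constant $c>0$. A negative operator is

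- of *type 0* if it has no solution;
- of *type 1* if it has exactly one solution $u$, this solution is positive, and $L+pu^{p-1}$ is injective.

These notions are conformally invariant.

**Lemma 3.1.** *If $P$ is of type $k\in\{0,1\}$, then $M$ has exactly $k$ conformal metrics of constant $Q_\alpha$ up to scaling, and $\delta(M)>a$.*

*Proof.* A solution of (1.2) satisfies $\lambda\int\phi u^p=\int uP\phi<0$, so we may scale it to have $\lambda=-1$. Conversely, positive solutions for $P$ are smooth by elliptic regularity. The last assertion follows from Theorem 2.2. ∎

**Theorem 3.2.** *For each $k\in\{0,1\}$ there is a continuous $w>0$ such that $P-w\otimes w$ is of type $k$.*

*Proof.* Choose a conformal metric that is Euclidean in coordinates centered at a point $x_0$, and put $C_0=\|P1\|_\infty$. We first find a smooth $u_*$, positive if $k=1$ and sign-changing if $k=0$, such that, with $\rho=(u_*)_+^{p-1}$,
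$$
P+\rho\ \text{ is positive definite},\qquad f:=(P+\rho)u_*>C_0\max u_* .\tag{3.1}
$$
For $k=1$ a large constant will do.

For $k=0$, take a smooth $v_0$ with $0\le v_0\le\frac12$, vanishing only at $x_0$, and with $v_0\ge c|x|^2$ near $x_0$. The functional $\zeta\mapsto(-\Delta)^{\alpha/2}\zeta(0)$ is not a linear combination of $\zeta(0)$ and $\nabla\zeta(0)$. Hence there is $\zeta\in C_c^\infty(\mathbb R^n)$ with $|\zeta|\le\frac c2|x|^2$ and $(-\Delta)^{\alpha/2}\zeta(0)>0$. Put $v=v_0+r^2\zeta(x/r)$. By (2.2),
$$
Pv(x_0)=r^{2-\alpha}(-\Delta)^{\alpha/2}\zeta(0)+O(1)\qquad\text{as }r\to0 .
$$
Since $\alpha>2$, we can fix $r$ so that $0\le v\le1$, $v$ vanishes only at $x_0$, and $Pv(x_0)>C_0$.

For large $T$ we then have $Pv+T^{p-1}v^p>C_0$ on all of $M$. Also $P+(Tv)^{p-1}$ is positive definite for large $T$, by Gårding's inequality and Rellich's theorem, because $v>0$ almost everywhere. So $Tv$ satisfies (3.1), and so does $u_*=Tv-\eta$ for small $\eta>0$.

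In both cases set $w=f/(\int fu_*)^{1/2}$ and $L=P-w\otimes w$. Since $0<\int fu_*\le\max u_*\int f$,
$$
L1\le C_0-\frac f{\max u_*}<0 .
$$
Thus $L$ is negative.

By the Cauchy–Schwarz inequality for the inner product $\langle(P+\rho)\,\cdot,\cdot\rangle$, the operator $A=L+\rho$ is nonnegative, and its quadratic form vanishes exactly on $\mathbb Ru_*$. A solution $u$ for $L$ satisfies $Au+(u^{p-1}-\rho)u=0$. Pairing with $u-u_*$ gives
$$
\langle Au,u\rangle+\int_Mu\,\big(u^{p-1}-(u_*)_+^{p-1}\big)(u-u_*)=0 .
$$
Both terms are nonnegative, so both vanish. In particular $u=\tau u_*$ with $\tau\ne0$. For $k=0$ this contradicts $u\ge0$. For $k=1$ the second term forces $\tau=1$. In that case $u_*$ is indeed a solution, and $L+p\rho=A+(p-1)\rho$ is positive definite. ∎

We next describe a convergence under which the types persist. Let $L_j=P-w_j\otimes w_j$ act on manifolds $M_j$. Suppose that $M_j$ is obtained from a closed region $F_j\subset M$ by conformal identifications along its boundary, and that $\operatorname{vol}(M\setminus F_j)\to0$. We allow $M_j=F_j=M$. Using a fixed metric on $M$, we regard densities on $M_j$ as functions on $F_j$ and take norms there. For limits in $L^1$ and weak* limits, we extend these functions by zero.

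We write $L_j\to L$ if the following two conditions hold.

**(A)** There is a constant $C$ such that, for large $j$, every regular $u\ge0$ on $M_j$ with $L_ju\le0$ satisfies $\|u\|_\infty\le C\|u\|_1$.

**(B)** Suppose that, along a subsequence, the $u_j$ are regular and $u_j$, $L_ju_j$ are uniformly bounded. Then there is a regular $u$ on $M$ such that, along a further subsequence,
$$
u_j\to u\ \text{ in }L^1,\qquad L_ju_j\to Lu\ \text{ weak* in }L^\infty,\qquad\limsup\|u_j\|_\infty\le2\|u\|_\infty .
$$
If $u\ge0$, then also $\liminf\,\min u_j\ge\min u$.

**Theorem 3.3.** *If $L_j\to L$ and $L$ is of type $k$, then $L_j$ is of type $k$ for large $j$.*

*Proof.* **Step 1: linear equations.** Let $\omega_j$ be uniformly bounded, with $\omega_j\to\omega$ in $L^1$ and $L+\omega$ injective. We claim that, for large $j$, the operator $L_j+\omega_j$ is invertible, with inverse uniformly bounded on $L^\infty$. Otherwise there are regular $z_j$ with $\|z_j\|_\infty=1$ and $\|(L_j+\omega_j)z_j\|_\infty\to0$. Their limit from (B) lies in the kernel of $L+\omega$, so it vanishes. Then (B) gives $\|z_j\|_\infty\to0$, a contradiction.

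**Step 2: negativity.** Let $\phi>0$ satisfy $L\phi\le-c$. Since $L$ has discrete spectrum, there is a small $\kappa>0$ such that $L+\kappa$ is injective and $f=(L+\kappa)\phi\le-c/2$. Put $\phi_j=(L_j+\kappa)^{-1}f$. By Step 1 and (B), the $\phi_j$ are uniformly bounded, converge to $\phi$, and satisfy $\phi_j\ge\frac12\min\phi$ for large $j$. Therefore
$$
C^{-1}\le\phi_j\le C,\qquad -C\le L_j\phi_j\le-c/2 .
$$

**Step 3: limits of solutions.** A solution $u_j$ for $L_j$ satisfies $\int u_j^p\phi_j=-\int u_jL_j\phi_j$, so
$$
C^{-1}\int u_j\le\int u_j^p\le C\int u_j .
$$
The first inequality bounds $\|u_j\|_\infty$ from below. The second, with Hölder's inequality and (A), bounds it from above. By (B), a subsequence converges to a solution for $L$. This proves the theorem for $k=0$.

**Step 4: type 1.** Let $u_*$ be the solution for $L$, and put $\omega=pu_*^{p-1}$. By Step 3 and (B), any solutions $u_j,\tilde u_j$ for $L_j$ converge to $u_*$ and are positive for large $j$. Apply Step 1 to
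$$
\omega_j=p\int_0^1\big(tu_j+(1-t)\tilde u_j\big)^{p-1}dt .
$$
It shows that, for large $j$, $u_j=\tilde u_j$ and $L_j+pu_j^{p-1}$ is injective.

For existence, put $\Phi_j(z)=(L_j+\omega)^{-1}(\omega z-z^p)$ on the closed convex set
$$
\mathcal K_j=\{z\in L^{2n}(F_j):\ 0\le z\le3\max u_*,\ \|z-u_*\|_{2n}\le r\}.
$$
For $z\in\mathcal K_j$ we have $|\omega z-z^p-(L+\omega)u_*|\le C|z-u_*|^2$. If $z_j\in\mathcal K_j$, then Step 1 and (B) apply to $\Phi_j(z_j)$. Any limit $y$ satisfies $\|(L+\omega)(y-u_*)\|_n\le Cr^2$, and hence $\|y-u_*\|_\infty\le Cr^2$.

Fix $r<\frac12\|u_*\|_{2n}$ so small that this forces $y>0$, $2\max y<3\max u_*$ and $\|y-u_*\|_{2n}<r$. Then (B) shows that $\Phi_j(\mathcal K_j)\subset\mathcal K_j$ for large $j$. Schauder's theorem gives a fixed point, which is nonzero and is a solution for $L_j$. ∎

**Corollary 3.4.** *Let $O\subset M$ be open and of full measure, and let $k\in\{0,1\}$. There is a nonzero $w\in C_c(O)$, $w\ge0$, such that $P-w\otimes w$ is of type $k$.*

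*Proof.* Take $w$ from Theorem 3.2, and cutoffs $\chi_j\in C_c(O)$ with $0\le\chi_j\le1$ and $\chi_j\to1$ on $O$. Put $w_j=\chi_jw$ and $M_j=M$. If $L_ju\le0$, then $Pu\le C\|u\|_1$, so (A) follows from Lemma 2.1. In (B), Lemma 2.1 bounds $u_j$ in $C^1(M)$, so a subsequence converges uniformly and all the assertions follow. Now apply Theorem 3.3. ∎

## 4. Handles

Let $M_0=\Omega_0/\Gamma_0$. Fix an open set $O\subset\Omega_0\cap\mathbb R^n$, with compact closure in $\Omega_0$, which projects injectively onto a set of full measure in $M_0$. Let $w\in C_c(O)$ be nonnegative and nonzero. Choose compact sets $K,K_1$ with
$$
\operatorname{supp}w\subset\operatorname{int}K,\qquad K\subset\operatorname{int}K_1,\qquad K_1\subset O,
$$
and a cutoff $\chi\in C_c^\infty(O)$, $0\le\chi\le1$, equal to $1$ near $K_1$. We use a conformal metric on $M_0$ that is Euclidean on $\operatorname{supp}\chi$. Put $\mu=w\,dx/\int w$.

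For a sequence of integers $N\to\infty$, we choose $2N$ points $x_i$ in a fixed compact subset of $\operatorname{int}K$. We pair them by a fixed-point-free involution $i\mapsto i'$, in such a way that
$$
|x_i-x_k|\ge\ell:=cN^{-1/n}\quad(i\ne k),\qquad\frac1{2N}\sum_i\delta_{(x_i,x_{i'})}\rightharpoonup\mu\otimes\mu .\tag{4.1}
$$
To do so, divide $\mathbb R^n$ into cubes of side $h$. To each ordered pair of cubes $(Q,Q')$ assign $\lfloor j\mu(Q)\mu(Q')\rfloor$ pairs of points, one point in each cube. A cube receives at most $Cjh^n$ points, which fit on an interior grid of spacing $cj^{-1/n}$. Now let $j\to\infty$, and let $h\to0$ slowly enough that $N/j\to1$.

Let $B_i$ be the open ball of radius $\varepsilon=\varepsilon_N$ about $x_i$, and assume that
$$
2N\varepsilon^{2a}\longrightarrow\theta\,c_0\Big(\int w\Big)^2,\qquad\theta\in\{0,1\}.\tag{4.2}
$$
Since $2a<n$, we have $\varepsilon/\ell\to0$. For large $N$ the closed balls are therefore disjoint and contained in $K$, and their total volume tends to zero. Below, $N$ is large and constants do not depend on it.

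Let $i(x)$ be the index of a center nearest to $x$. For $k\ne i(x)$ we have $|x-x_k|\ge\ell/2$. At most $CNr^n$ centers lie within a distance $r\ge\ell/2$ of $x$. Summing over dyadic shells gives
$$
\sum_{\substack{k\ne i(x)\\|x-x_k|\le r}}\Big(\frac\varepsilon{|x-x_k|}\Big)^{2a}\le Cr^\alpha,
\qquad
\sum_{k\ne i(x)}\Big(\frac\varepsilon{|x-x_k|}\Big)^{2a}\le C .\tag{4.3}
$$
Outside the balls, the remaining term $\vartheta(x)=(\varepsilon/|x-x_{i(x)}|)^{2a}$ lies in $[0,1]$ and tends to zero in measure.

Fix a linear reflection $J$ of $\mathbb R^n$ and set
$$
\sigma_i(x)=x_{i'}+\varepsilon^2\frac{J(x-x_i)}{|x-x_i|^2}.
$$
Then $\sigma_{i'}=\sigma_i^{-1}$, and $\sigma_i$ maps $S^n\setminus B_i$ onto $\bar B_{i'}$. By Klein's combination theorem, $\Gamma_N=\langle\Gamma_0,\sigma_i\rangle$ is the free product of $\Gamma_0$ with a free group of rank $N$. It has the fundamental domain $F=\bar O\setminus\bigcup B_i$. The quotient $M_N=\Omega_N/\Gamma_N$ is obtained from $M_0\setminus\bigcup B_i$ by identifying the paired spheres. Thus
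$$
M_N\cong M_0\,\#\,N(S^1\times S^{n-1}).
$$

**Lemma 4.1.** *Let $t>\max\{\delta(M_0),a\}$. In the round metric, the sum $\sum_{\gamma\in\Gamma_N\setminus\Gamma_0}|\gamma'|^t$ is uniformly bounded on $F$ and tends to zero in $L^1(F)$.*

*Proof.* For $x\in\bar O$, let $\Sigma(x)$ be the sum of $|(\sigma_i\gamma)'(x)|^t$ over all pairs $(i,\gamma)\ne(i(x),1)$ with $\gamma\in\Gamma_0$. In the round metric,
$$
|\sigma_i'(y)|\le C\varepsilon^2\big(1+|y-x_i|^{-2}\big).
$$
If $\gamma\ne1$, then $\gamma x\notin O$, so these terms contribute at most $CN\varepsilon^{2t}$. By (4.3), the terms with $\gamma=1$ contribute at most $CN\varepsilon^{2t}+C(\varepsilon/\ell)^{2(t-a)}$. Hence $q=\sup_{\bar O}\Sigma\to0$.

Each element of $\Gamma_N\setminus\Gamma_0$ is a reduced word $\gamma_m\sigma_{i_m}\cdots\gamma_1\sigma_{i_1}\gamma_0$ with $\gamma_l\in\Gamma_0$. After the letter $\sigma_{i_l}$ has been applied, the image of $x\in F$ lies in $\bar B_{i_l'}$. Since the word is reduced, the next pair $(i_{l+1},\gamma_l)$ is one of those counted by $\Sigma$. Summing over words gives
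$$
\sum_{\gamma\in\Gamma_N\setminus\Gamma_0}|\gamma'(x)|^t\le\frac{C\big(\vartheta(x)+\varepsilon^{2t}+q\big)}{1-q}.\qquad∎
$$

It follows that
$$
\delta(M_0)\le\delta(M_N)\le\max\{\delta(M_0),a\}+o(1).\tag{4.4}
$$
In particular, $M_N$ has positive Yamabe constant. Taking $t=b$ and computing as in (2.1), we also obtain, for densities $u$ of weight $a$ on $M_N$,
$$
\|u\|_{L^1(S^n)}\le C\|u\|_1,\qquad\int_{\bigcup B_i}|u|\le o(1)\,\|u\|_\infty .\tag{4.5}
$$
Here and below, $\|u\|_1$ and $\|u\|_\infty$ are taken on $F$.

Now let $u$ be regular on $M_N$. Put $f=Pu$, and let $D=P^0u$ as a distribution on $S^n$. Near $\partial B_i$, $D$ is a bounded function. We may therefore define
$$
D_i=1_{B_i}D,\qquad h_i=GD_i .
$$
The function $u-h_i=G(D-D_i)$ is continuous near $\bar B_i$ and smooth in $B_i$. Set
$$
U=G(\chi f1_F),\qquad W(x)=\sum_{k\ne i(x)}h_k(x),\qquad v=U+H+W,
$$
with $H$ as in Lemma 2.1. By (4.5), $\|H\|_{C^1(K_1)}\le C\|u\|_1$.

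**Lemma 4.2.** *We have*
$$
u(x)=v(x)+h_{i(x)}(x)\quad\text{on }K_1,\qquad
h_i(x)=\Big(\frac\varepsilon{|x-x_i|}\Big)^{2a}v(\sigma_ix)\quad\text{for }x\notin B_i .\tag{4.6}
$$

*Proof.* The first identity is Lemma 2.1, since $\chi D=\chi f1_F+\sum D_i$. It shows that $v=u-h_{i'}$ on $\bar B_{i'}$. The invariance of $D$ gives $D_i=\sigma_i^*(D-D_{i'})$. Applying $G$, we obtain $h_i=\sigma_i^*(u-h_{i'})$, which is the second identity. ∎

Put
$$
m=\max_i\max_{\bar B_i}|v|,\qquad\bar U=G(\chi|f|1_F).
$$
By (4.3) and (4.6), $|W|\le Cm$ on $\mathbb R^n$, and $|h_{i(x)}(x)|\le m\,\vartheta(x)$ outside the balls.

**Lemma 4.3.** *Consider a sequence of regular densities on $M_N$ for which $m$, $\|u\|_1$ and $\max_i\max_{\bar B_i}\bar U$ are bounded. Along a subsequence, the measures*
$$
\nu_N=\varepsilon^{2a}\sum_kv(x_{k'})\,\delta_{x_k}
$$
*converge weakly to a measure $\nu$ with bounded density, and $W$ converges uniformly on $\mathbb R^n$ to the continuous function $W_\infty=c_0^{-1}G\nu$.*

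*Proof.* Let $m'$ be the maximum of $|\nabla v|$ on the closed balls of radius $\varepsilon/2$ about the centers. On these balls $|\nabla U|\le C\bar U/\varepsilon$, because $\chi f1_F$ vanishes in $B_i$. For $k\ne i(x)$ we have $|\sigma_kx-x_{k'}|\le2\varepsilon^2/\ell<\varepsilon/2$. Differentiating (4.6) and using (4.3), we get
$$
m'\le C/\varepsilon+C/\ell+C(\varepsilon/\ell)^2m' .
$$
Hence $m'\le C/\varepsilon$. It follows that $|v(\sigma_kx)-v(x_{k'})|\le C\varepsilon/\ell$ for $k\ne i(x)$, so that, uniformly in $x$,
$$
W(x)=\varepsilon^{2a}\sum_{k\ne i(x)}\frac{v(x_{k'})}{|x-x_k|^{2a}}+o(1).
$$
By (4.1) and (4.2), a subsequence of $\nu_N$ converges to some $\nu$ with $|\nu|\le C\mu$. By (4.3), replacing the sum by $\int\max\{|x-y|,r\}^{-2a}d\nu_N(y)$ causes an error of at most $Cr^\alpha+o(1)$. For fixed $r$, these truncated potentials converge uniformly. Let $r\to0$. ∎

## 5. A priori estimates, existence and nonexistence

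We verify (A) and (B) for the operators $P$ of the manifolds $M_N$, with limit $L=P-\theta\,w\otimes w$ on $M_0$. The compact set $\bar O\setminus\operatorname{int}K$ and similar sets may meet $K$, so we use Lemma 2.1 only on compact subsets of $\bar O\setminus K$. There it applies with cutoffs supported in $\Omega_0\setminus\Gamma_0K\subset\Omega_N$, and with constants independent of $N$.

**Lemma 5.1.** *If $u\ge0$ is regular on $M_N$ and $Pu\le0$, then $\|u\|_\infty\le C\|u\|_1$.*

*Proof.* Here $U=-\bar U$. If $x\in B_i$ and $x'$ is a nearest point of $\partial B_i$, then $|x'-y|\le2|x-y|$ for all $y\notin B_i$. Since $u\ge0$ on $\partial B_i$, (4.6) gives
$$
\max_{\bar B_i}\bar U\le2^{2a}\max_{\partial B_i}\bar U\le2^{2a}\max_{\partial B_i}(H+W+h_i)\le C(\|u\|_1+m).\tag{5.1}
$$

We claim that $m\le C\|u\|_1$. If not, there is a sequence with $m=1$ and $\|u\|_1\to0$. Then $H\to0$ on $K_1$. By (5.1), Lemma 4.3 applies, so $W\to W_\infty$ uniformly along a subsequence. By (4.6),
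$$
\bar U-W_\infty\to0\quad\text{in }L^1(F\cap K_1).
$$
In particular $W_\infty\ge0$ on $K$.

The function $\bar U$ is nonnegative and superharmonic. So, for small fixed $r$ and uniformly in $x\in K$,
$$
\bar U(x)\ge\frac1{|B(x,r)|}\int_{B(x,r)\cap F}\bar U=\frac1{|B(x,r)|}\int_{B(x,r)}W_\infty+o(1).
$$
Letting $r\to0$, we get $\bar U\ge W_\infty-o(1)$, that is, $v\le o(1)$ on $K$.

The coefficients in (4.6) are positive. Hence $W\le o(1)$ everywhere and $h_i\le o(1)$ on $\partial B_i$. It follows that $W_\infty=0$ on $K$ and, by (5.1), that $\bar U\to0$ uniformly on the balls. Thus $v\to0$ uniformly on the balls. This contradicts $m=1$ and proves the claim.

On $F\cap K_1$ we now have $u\le H+W+h_{i(x)}\le C\|u\|_1$. On the rest of $F$, the estimate follows from Lemma 2.1 and (4.5). ∎

**Lemma 5.2.** *Condition (B) holds.*

*Proof.* Let $u_N$ and $f_N=Pu_N$ be uniformly bounded on $F$. We may assume that $f_N1_F\to f_\infty$ weak*. The functions $U$, $\bar U$ and $H$ are bounded in $C^1(K_1)$.

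First, $m$ is bounded. Otherwise, divide by $m$ along a subsequence with $m\to\infty$. Then $U$, $H$ and $u_N|_F$ tend to zero. By Lemma 4.3 and (4.6), $W_\infty=0$ on $K$. So $v\to0$ uniformly on the balls, contradicting the normalization.

Thus, along a subsequence, $v$ converges uniformly on $K_1$ to a continuous function. By Lemma 2.1, we may also assume that $u_N$ converges locally uniformly on $M_0\setminus K$. The two limits agree on the overlap, where $\vartheta\to0$, and so define $u_\infty\in C(M_0)$. By (4.6), uniformly on $F\cap K_1$,
$$
u_N(x)=u_\infty(x)+\vartheta(x)\,u_\infty(\sigma_{i(x)}x)+o(1).
$$
This gives the $L^1$ convergence and both inequalities in (B).

It remains to identify the limiting equation. By (4.1) and (4.2),
$$
\nu=\theta c_0\Big(\int wu_\infty\Big)\,w\,dx .
$$
Outside the balls, $\sum_kh_k=W+O(\vartheta)$. Inside them, $\sum_kh_k=W+u_N-v$. By (4.5) and Lemma 4.3, it follows that $\sum_kh_k\to c_0^{-1}G\nu$ in $L^1(S^n)$. Applying $P^0$, we obtain
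$$
\sum_kD_k\longrightarrow\theta\,w\int wu_\infty\qquad\text{as distributions.}
$$

The lifts of $u_N$ and $u_\infty$ are $\Gamma_0$-invariant. So (2.1) for $\Gamma_0$, together with (4.5), gives $u_N\to u_\infty$ in $L^1(S^n)$. Hence $P^0u_N\to P^0u_\infty$ as distributions. We have
$$
P^0u_N=f_N1_F+\sum_kD_k\quad\text{on }O,\qquad P^0u_N=f_N\quad\text{on }\Omega_0\setminus\Gamma_0K,
$$
and the images of these two open sets cover $M_0$. By (2.2),
$$
Pu_\infty=f_\infty+\theta\,w\int wu_\infty\quad\text{on }M_0 .
$$
Thus $u_\infty$ is regular and $Lu_\infty=f_\infty$. ∎

Combining these two lemmas with Theorem 3.3, we obtain

**Theorem 5.3.** *Suppose that (4.1) and (4.2) hold, and that $P_\alpha-\theta\,w\otimes w$ is of type $k$ on $M_0$. Then $P_\alpha$ is of type $k$ on $M_N$ for large $N$.*

*Proof of Theorem 1.2.* Write $\mathcal A_0\cup\mathcal A_1=\{\alpha_1<\dots<\alpha_r\}$, and define $k_l$ by $\alpha_l\in\mathcal A_{k_l}$. We attach handles in $r$ stages.

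At stage $l$ we start from a manifold $M'$ with positive Yamabe constant on which $P_{\alpha_j}$ is of type $k_j$ for all $j<l$. For $l=1$ this is $M_0$. By Corollary 3.4, choose $w$ on $M'$ so that $P_{\alpha_l}-w\otimes w$ is of type $k_l$. Attach handles to $M'$ as in Section 4, with radii such that (4.2) holds at order $\alpha_l$ with $\theta=1$.

For $j<l$ we have $N\varepsilon^{n-\alpha_j}\to0$. The same handles therefore satisfy (4.2) at order $\alpha_j$ with $\theta=0$. By Theorem 5.3, for large $N$ the operator $P_{\alpha_j}$ of the new manifold is of type $k_j$ for all $j\le l$.

By (4.4) and Lemma 3.1, the exponent after the first stage is at least $d$, and it can be made as close to $d$ as we wish. Since $\frac{n-\alpha_l}2<d$ for $l>1$, (4.4) shows that each later stage increases it by an arbitrarily small amount. As $d<\frac{n-2}2$, we can keep it below both $d+\eta$ and $\frac{n-2}2$. The final conformal class therefore contains a metric of positive scalar curvature, and Lemma 3.1 gives (1) and (2). ∎

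*Proof of Theorem 1.1.* By Theorem 2.2, the exponents in question lie in $(\frac{n-\alpha}2,\frac{n-2}2)$. Given $d$ in this interval, the number $\beta=n-2d$ lies in $(2,\alpha)$. Apply Theorem 1.2 with $M_0=S^n$, $\mathcal A_0=\{\beta,\alpha\}$ and $\mathcal A_1=\emptyset$. This gives a manifold with exponent in $[d,d+\eta)$ on which (1.2) has no solution. ∎

*Proof of Theorem 1.3.* Apply Theorem 1.2 with $M_0=S^n$, $\mathcal A_0=\{2k:2\le k<\frac n2\}$ and $\mathcal A_1=\emptyset$. ∎

## References

[BK] L. Boutet de Monvel and E. Ya. Khruslov, Averaging of the diffusion equation on Riemannian manifolds of complex microstructure, Trans. Moscow Math. Soc. (1997), 137–161.

[CGJP] Y. Canzani, A. R. Gover, D. Jakobson and R. Ponge, Conformal invariants from nodal sets. I. Negative eigenvalues and curvature prescription, Int. Math. Res. Not. (2014); arXiv:1208.3040.

[CM] D. Cioranescu and F. Murat, Un terme étrange venu d'ailleurs, Collège de France Seminar, Vol. II, Pitman, 1982.

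[DGM] G. Dal Maso, R. Gulliver and U. Mosco, Asymptotic spectrum of manifolds of increasing topological type, SISSA preprint, 2001.

[Go] A. R. Gover, Q curvature prescription; forbidden functions and the GJMS null space, Proc. Amer. Math. Soc. 138 (2010), 1453–1459.

[GJMS] C. R. Graham, R. Jenne, L. Mason and G. Sparling, Conformally invariant powers of the Laplacian, I. Existence, J. London Math. Soc. (2) 46 (1992), 557–565.

[GZ] C. R. Graham and M. Zworski, Scattering matrix in conformal geometry, Invent. Math. 152 (2003), 89–118.

[GM] M. Gursky and A. Malchiodi, A strong maximum principle for the Paneitz operator and a non-local flow for the Q-curvature, J. Eur. Math. Soc. 17 (2015), 2137–2173.

[HY1] F. Hang and P. Yang, Q curvature on a class of manifolds with dimension at least 5, Comm. Pure Appl. Math. 69 (2016), 1452–1491.

[HY2] F. Hang and P. Yang, Lectures on the fourth order Q curvature equation, arXiv:1509.03003.

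[Li] M. Li, On the positivity of Yamabe invariant and Paneitz operator, arXiv:2608.09279.

[MN] S. Mazumdar and C. B. Ndiaye, Barycenter technique for the higher order Q-curvature equation, arXiv:2603.06249.

[MV] S. Mazumdar and J. Vétois, Existence results for the higher-order Q-curvature equation, Calc. Var. Partial Differential Equations 63 (2024).

[Mi] C. W. Misner, The method of images in geometrostatics, Ann. Physics 24 (1963), 102–117.

[Na] S. Nayatani, Patterson–Sullivan measure and conformally flat metrics, Math. Z. 225 (1997), 115–131.

[PP] S. Patterson and P. Perry, The divisor of Selberg's zeta function for Kleinian groups, Duke Math. J. 106 (2001), 321–390.

[QR] J. Qing and D. Raske, On positive solutions to semilinear conformally invariant equations on locally conformally flat manifolds, Int. Math. Res. Not. (2006), Art. ID 94172.

[Sc] R. Schoen, Conformal deformation of a Riemannian metric to constant scalar curvature, J. Differential Geom. 20 (1984), 479–495.

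[SY] R. Schoen and S.-T. Yau, Conformally flat manifolds, Kleinian groups and scalar curvature, Invent. Math. 92 (1988), 47–71.
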